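\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\jns}{\textsf{JN}-sequence}
\newcommand{\bjns}{\textsf{BJN}-sequence}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Copies of $c_0$ and products of pseudocompact spaces]{On complemented copies of $c_0$ in function spaces over products of pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{a}kol, Marciszewski, Sobota and Zdomskyy proved that $C_p(X\times Y)$ contains a complemented copy of $(c_0)_p$ if $X$ and $Y$ are infinite and $X\times Y$ is pseudocompact. Under an additional set-theoretic assumption they showed that pseudocompactness of the factors does not suffice. We remove that assumption and pass from squares to all finite powers: in ZFC there is an infinite pseudocompact space $X$ such that none of the spaces $C_p(X^n)$, $C_p^*(X^n)$ contains a complemented copy of $(c_0)_p$. If $\cc\le\uu^+$, in particular if $\cc\le\omega_2$ or Martin's axiom holds, then $X$ can be made countably compact. This answers two problems of those authors.

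For the supremum norm the outcome is the opposite. We prove that for all infinite pseudocompact spaces $X$ and $Y$ the Banach space of bounded continuous functions on $X\times Y$ contains a complemented copy of $c_0$, whether or not the product is pseudocompact.
\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $Z$, let $C_p(Z)$ be the space of continuous real-valued functions on $Z$ with the pointwise topology, and let $C_p^*(Z)$ be its subspace of bounded functions. The bounded continuous functions with the supremum norm form the Banach space $C_b(Z)$. The symbol $(c_0)_p$ stands for $c_0$ with the topology inherited from $\mathbb R^\omega$.

By a classical theorem of Cembranos \cite{Ce} and Freniche \cite{Fr}, the Banach space $C(K\times L)$ contains a complemented copy of $c_0$ whenever $K$ and $L$ are infinite compact spaces. K\k{a}kol, Sobota and Zdomskyy \cite{KSZ} obtained the corresponding statement for $C_p(K\times L)$ and $(c_0)_p$. This paper is about what remains of these results when the factors are only pseudocompact.

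In the pointwise setting the question is one about measures. A sequence $(\mu_k)_{k\in\omega}$ of finitely supported signed measures of norm $1$ on $Z$ is a \emph{\jns} if $\mu_k(f)\to0$ for all $f\in C_p(Z)$. It is a \emph{\bjns} if $\mu_k(f)\to 0$ for all $f\in C_p^*(Z)$. Every \jns\ is thus a \bjns.

\begin{theorem}[{\cite[Theorem 1]{BKS}, \cite[Theorem 4.4]{KMSZ}}]\label{char}
A space $Z$ admits a \jns\ if and only if $C_p(Z)$ contains a complemented copy of $(c_0)_p$, if and only if there is a continuous linear surjection from $C_p(Z)$ onto $(c_0)_p$. The same holds for \bjns s and $C_p^*(Z)$.
\end{theorem}

Our starting point is the following work of K\k{a}kol, Marciszewski, Sobota and Zdomskyy.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{KMSZ}}]\label{old}
\leavevmode
\begin{enumerate}
\item If $X$ and $Y$ are infinite and $X\times Y$ is pseudocompact, then $X\times Y$ admits a \jns. Consequently, $C_b(X\times Y)$ contains a complemented copy of $c_0$.
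\item It is consistent that for some infinite pseudocompact space $X$ the square $X\times X$ admits no \bjns.
\end{enumerate}
\end{theorem}

Part (2) is derived in \cite{KMSZ} from a principle $(\dagger)$ concerning weak $P$-points, which is verified there under $\mathfrak d=\cc\le\uu^+$. The example is still quoted as a consistency result in the recent paper \cite[Example 9]{KS}. Problem 1.6 of \cite{KMSZ} asks whether, consistently, the square of every infinite pseudocompact space admits a \jns\ (or a \bjns). Our main result gives a negative answer to both versions, and it covers all finite powers.

\begin{theorem}[ZFC]\label{main}
There exists a pseudocompact space $X$ of cardinality $\cc$ such that no finite power of $X$ admits a \bjns. Hence, for every $n\ge1$, neither $C_p(X^n)$ nor $C_p^*(X^n)$ contains a complemented copy of $(c_0)_p$, or even admits a continuous linear surjection onto $(c_0)_p$.
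\end{theorem}

The range of exponents cannot be extended, since $X^\omega$ contains a non-trivial convergent sequence and therefore admits a \jns.

Problem 1.7 of \cite{KMSZ} asks whether it is consistent that the space in Theorem \ref{old}.(2) is countably compact. We answer it affirmatively, using the following statement.
\begin{itemize}
\item[$(\ddagger)$] \emph{The space $\omega^*$ is not the union of fewer than $\cc$ sets of the form $\{p\in\omega^*: h(p)=v\}$, where $h\in\omega^\omega$ and $v\in\omega^*$.}
\end{itemize}
It follows from $\cc\le\uu^+$ alone, so it holds if $\cc\le\omega_2$ and under Martin's axiom. For regular $\cc$ it also follows from $(\dagger)$; see Proposition \ref{suff}.

\begin{theorem}\label{cc}
Assume $(\ddagger)$. There exists a countably compact space $X$ with $\omega\subset X\subset\beta\omega$ such that no finite power of $X$ admits a \bjns.
\end{theorem}

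We have not been able to prove Theorem \ref{cc} in ZFC, and we know of no model in which $(\ddagger)$ fails. A negative answer to the next question would require a model of $\uu^+<\cc$.

\begin{problem}
Is there in ZFC an infinite countably compact space whose square admits no \bjns?
\end{problem}

By Theorem \ref{main}, the hypothesis in the first assertion of Theorem \ref{old}.(1) cannot be weakened to pseudocompactness of $X$ and $Y$. In the second assertion it can.

\begin{theorem}\label{banach}
For all infinite pseudocompact spaces $X$ and $Y$, the Banach space $C_b(X\times Y)$ contains a complemented copy of $c_0$.
\end{theorem}

Both factors have to be pseudocompact here, as $C_b(\omega\times\beta\omega)$ is isometric to $\ell_\infty$. For the spaces $X$ of Theorems \ref{main} and \ref{cc}, we see that $C_b(X\times X)$ has a complemented copy of $c_0$, although $C_p^*(X\times X)$ has no complemented copy of $(c_0)_p$.

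The method of destroying a \bjns\ by a locally finite family of clopen rectangles comes from \cite[Section 5]{KMSZ}. In Section \ref{s:crit} we turn it into a criterion that handles all finite powers at once. The argument of \cite{KMSZ} has to control the images of ultrafilters under all maps $\omega\to\omega$, and this is where $(\dagger)$ enters. In Section \ref{s:zfc} we work outside $\beta\omega$ and build a space in which only $\bb$ maps matter for each point. So few maps can be controlled in ZFC. Theorems \ref{cc} and \ref{banach} are proved in Sections \ref{s:cc} and \ref{s:banach}.

\medskip

\noindent\textbf{Notation and terminology.}
All spaces are Tychonoff. Until Section \ref{s:banach}, a \emph{measure} is a finitely supported signed measure, $|\mu|$ is its variation, and $\|\mu\|$ is the total mass of $|\mu|$. A measure on a subspace is also regarded as a measure on the whole space.

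We identify $\omega$ with the set of principal ultrafilters in $\beta\omega$ and put $\omega^*=\beta\omega\setminus\omega$. For $I\subset\omega$, let $I^*=\{p\in\omega^*:I\in p\}$. A map $h\colon\omega\to\omega$ extends continuously to $\beta\omega$ by $h(p)=\{S: h^{-1}[S]\in p\}$. The cardinals $\bb$, $\mathfrak d$ and $\uu$ are the unbounding, dominating and ultrafilter numbers \cite{Bl}, and $\cc=2^\omega$. We often use that $\operatorname{cf}\cc>\omega$, and that there is an almost disjoint family of $\cc$ infinite subsets of $\omega$. References to \cite{KMSZ} follow the numbering of its arXiv version.

\section{A criterion for the absence of \bjns s on finite powers}\label{s:crit}

In this section $K$ is the Stone space of a $\sigma$-complete Boolean algebra. Thus $K$ is compact and zero-dimensional, and the closure of a countable union of clopen subsets of $K$ is clopen.

We say that a subspace $X$ of $K$ has \emph{property $(*)$} if the following holds. Let $(\lambda_k)_{k\in\omega}$ be a bounded sequence of non-negative measures on $X$ with $\lambda_k(\{x\})\to0$ for every $x\in X$, and let $\eps>0$. Then there are an infinite set $I\subset\omega$ and clopen sets $W_k\subset K$, $k\in I$, such that
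\begin{enumerate}[(a)]
\item $\lambda_k(K\setminus W_k)<\eps$ for every $k\in I$;
\item any two distinct points $x,y\in X$ have neighborhoods $U$ and $V$, respectively, such that only finitely many of the sets $W_k$ meet both $U$ and $V$.
\end{enumerate}

We first need a disjointification lemma of the gliding hump type; for related results on \jns s see \cite{MSZ}.

\begin{lemma}\label{hump}
Let $(\lambda_k)_{k\in\omega}$ be a bounded sequence of non-negative measures on $K$, and let $\eps>0$.
\begin{enumerate}
\item Every $a\in K$ has a clopen neighborhood $N$ such that $\lambda_k(N\setminus\{a\})<\eps$ for infinitely many $k$.
\item If $\lambda_k(\{x\})\to0$ for every $x\in K$, then there are an infinite $I\subset\omega$ and pairwise disjoint clopen sets $C_k$, $k\in I$, with $\lambda_k(K\setminus C_k)<\eps$ for all $k\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell$ be the infimum of the numbers $\liminf_k\lambda_k(N\setminus\{a\})$ over all clopen $N\ni a$. Fix a clopen $N_0\ni a$ and an infinite $J\subset\omega$ such that $\lambda_k(N_0\setminus\{a\})<\ell+\eps/2$ for $k\in J$.

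Recursively choose $k_0<k_1<\dots$ in $J$ and clopen neighborhoods $N_0\supset N_1\supset\dots$ of $a$ so that $\lambda_{k_i}(N_i\setminus\{a\})>\ell-\eps/2$ and $N_{i+1}\cap\supp\lambda_{k_i}\subset\{a\}$. The clopen sets $S_i=N_i\setminus N_{i+1}$ are pairwise disjoint and satisfy $\lambda_{k_i}(S_i)>\ell-\eps/2$.

The sets $E_e=\overline{\bigcup_i S_{2i+e}}$, $e=0,1$, are clopen and disjoint, so $a\notin E_e$ for some $e$. Put $N=N_0\setminus E_e$. For every $i\equiv e\pmod 2$ we have
$$\lambda_{k_i}(N\setminus\{a\})\le\lambda_{k_i}(N_0\setminus\{a\})-\lambda_{k_i}(S_i)<\eps.$$

(2) Let $D\subset K$ be finite, $J\subset\omega$ infinite and $\eta>0$. Apply (1) successively to the points of $D$, passing to a subsequence each time. Since $\lambda_k(D)\to0$, we get a clopen $B\supset D$ such that $\lambda_k(B)<\eta$ for infinitely many $k\in J$.

Now put $J_0=\omega$. At step $i$, pick $k_i\in J_i$ above all $k_l$, $l<i$. By the preceding observation there are a clopen set $B_i$ and an infinite $J_{i+1}\subset J_i$ such that
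$$\supp\lambda_{k_i}\subset\bigcup_{l\le i}B_l\qquad\text{and}\qquad\lambda_k(B_i)<\eps2^{-i-1}\ \text{ for }k\in J_{i+1}.$$
Removing $\bigcup_{l<i}B_l$ from $B_i$, we keep these sets pairwise disjoint. Then $\lambda_{k_i}(K\setminus B_i)=\sum_{l<i}\lambda_{k_i}(B_l)<\eps$, so we may take $C_{k_i}=B_i$.
\end{proof}

\begin{proposition}\label{crit}
If $X\subset K$ has property $(*)$, then no finite power of $X$ admits a \bjns.
\end{proposition}

\begin{proof}
We use induction on $n$, starting with the one-point space $X^0$, for which the claim is trivial. Let $n\ge1$, assume that $X^{n-1}$ admits no \bjns, and suppose that $(\mu_k)$ is a \bjns\ on $X^n$. By normalizing a subsequence, the inductive assumption gives the following: if measures $\nu_k$ on $X^{n-1}$ converge to $0$ on every bounded continuous function, then $\|\nu_k\|\to0$. Let $\lambda^i_k$ be the image of $|\mu_k|$ under the projection onto the $i$-th coordinate.

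\smallskip
\emph{Step 1. For all $a\in X$ and $1\le i\le n$ we have $\lambda_k^i(\{a\})\to0$.}

If not, then for some $\eps>0$ we may assume that $\lambda^i_k(\{a\})>2\eps$ for all $k$. By Lemma \ref{hump}.(1) we may also assume that $\lambda^i_k(N\setminus\{a\})<\eps$ for all $k$, where $N$ is a clopen neighborhood of $a$.

Restrict $\mu_k$ to the clopen set $\{x\in X^n:x_i\in N\}$, and let $\nu_k$ be the image of this restriction under the map $X^n\to X^{n-1}$ that deletes the $i$-th coordinate. Then $\nu_k(f)\to0$ for every $f\in C_b(X^{n-1})$. The map is injective on $\{x:x_i=a\}$, so
$$\|\nu_k\|\ge\lambda^i_k(\{a\})-\lambda^i_k(N\setminus\{a\})>\eps,$$
a contradiction.

\smallskip
\emph{Step 2. The case $n=1$.}

By Step 1 and Lemma \ref{hump}.(2), we may assume that $|\mu_k|(K\setminus C_k)<1/4$ for some pairwise disjoint clopen sets $C_k$. Choose a clopen $E_k\subset C_k$ that contains all points of $C_k$ of positive $\mu_k$-mass and no point of negative $\mu_k$-mass. The set $E=\overline{\bigcup_kE_k}$ is clopen, and $E\cap C_k=E_k$. The continuous function equal to $1$ on $E$ and to $-1$ off $E$ therefore has integral at least $1/2$ with respect to every $\mu_k$. This is a contradiction. From now on $n\ge2$.

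\smallskip
\emph{Step 3. We have $|\mu_k|(\{x:x_1\ne x_2\})\to0$.}

If not, we may assume that these numbers all exceed $9\eps$ for some $\eps>0$. Put $\lambda_k=\lambda_k^1+\lambda_k^2$. In view of Step 1, we can apply $(*)$ and then Lemma \ref{hump}.(2), both with $\eps/2$, and intersect the resulting sets. After passing to a subsequence, we have \emph{pairwise disjoint} clopen sets $W_k$, $k\in\omega$, satisfying (a) and (b). In particular, the set
$$M_k=\{x\in\supp\mu_k:\ x_1\ne x_2\text{ and }x_1,x_2\in W_k\}$$
satisfies $|\mu_k|(M_k)>8\eps$.

We now average as in \cite[Lemma 5.6]{KMSZ}. Let $D_k\subset W_k$ be the finite set of first and second coordinates of the points of $M_k$. If $R$ is a uniformly random subset of $D_k$, then each $x\in M_k$ satisfies $x_1\in R$ and $x_2\notin R$ with probability $1/4$. Every subset of $D_k$ is the trace of a clopen subset of $W_k$. Hence there is a clopen $G_k\subset W_k$ such that the clopen set
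$$O_k=\{x\in X^n:\ x_1\in G_k,\ x_2\in W_k\setminus G_k\}$$
satisfies $|\mu_k|(O_k)>2\eps$.

The set $G=\overline{\bigcup_kG_k}$ is clopen, and $G\cap W_k=G_k$. So all the sets $O_k$ lie in the closed set $\{x:x_1\in G,\ x_2\notin G\}$, on which $x_1\neq x_2$. By (b), the disjoint family $(O_k)_{k\in\omega}$ is locally finite in $X^n$.

Choose continuous functions $F_k\colon X^n\to[-1,1]$ that vanish off $O_k$ and satisfy $\mu_k(F_k)=|\mu_k|(O_k)$. Then $F=\sum_kF_k$ is continuous and $|F|\le1$. For $l\ne k$, the first coordinates of the points of $O_l$ lie outside $W_k$. Therefore
$$\mu_k(F)\ge|\mu_k|(O_k)-\lambda_k^1(K\setminus W_k)>\eps$$
for every $k$, a contradiction.

\smallskip
Finally, let $\nu_k$ be the image of $\mu_k$ under the map $X^n\to X^{n-1}$ that deletes the first coordinate. Then $\nu_k(f)\to0$ for all $f\in C_b(X^{n-1})$. The map is injective on $\{x:x_1=x_2\}$, so Step 3 gives
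$$\|\nu_k\|\ge1-2|\mu_k|(\{x:x_1\ne x_2\})\to1.$$
This contradicts the inductive assumption.
\end{proof}

\section{A pseudocompact space in ZFC: proof of Theorem \ref{main}}\label{s:zfc}

We begin with two combinatorial lemmas. They use techniques familiar from almost disjoint refinements \cite{BV} and from near coherence of ultrafilters \cite{BB}.

A partition $\Pi$ of $\omega$ into finite intervals \emph{dominates} another such partition $\Pi'$ if all but finitely many intervals of $\Pi$ contain an interval of $\Pi'$. By \cite[Theorem 2.10]{Bl}, $\bb$ is the least size of a family of interval partitions that are not all dominated by a single one.

\begin{lemma}\label{scale}
There are non-decreasing unbounded functions $f_\xi\colon\omega\to\omega$, $\xi<\bb$, with the following property. For every sequence $(F_m)_{m\in\omega}$ of non-empty finite subsets of $\omega$ with $\min F_m\to\infty$, there is $\xi<\bb$ such that $f_\xi$ is constant on $F_m$ for infinitely many $m$.
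\end{lemma}

\begin{proof}
Let $\{\Pi_\xi:\xi<\bb\}$ be a family of interval partitions not dominated by a single one. Let $f_\xi$ take the value $i$ on the $i$-th interval of $\Pi_\xi$.

Given $(F_m)$, choose an interval partition $\Pi$ each of whose intervals contains two sets $F_m$, $F_{m'}$ with $\max F_m<\min F_{m'}$. For some $\xi$, infinitely many intervals of $\Pi$ contain no interval of $\Pi_\xi$. On each of them the non-decreasing function $f_\xi$ takes at most two values, so it is constant on at least one of the two corresponding sets.
\end{proof}

\begin{lemma}\label{avoid}
For $\xi<\bb$, let $h_\xi\in\omega^\omega$ and let $V_\xi\subset\omega^*$ have cardinality less than $\cc$. Then there is $p\in\omega^*$ such that $h_\xi(p)\notin V_\xi$ for every $\xi<\bb$.
\end{lemma}

\begin{proof}
We recursively choose sets $A_\xi\subset\omega$, $\xi<\bb$, all of whose finite intersections are infinite. At step $\xi$, let $\mathcal A$ consist of $\omega$ and the finite intersections of the earlier sets. Note that $|\mathcal A|<\bb$.

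If $h_\xi[A]$ is finite for some $A\in\mathcal A$, put $A_\xi=\omega$. In this case $h_\xi(p)$ is principal for every ultrafilter $p\supset\mathcal A$.

Otherwise, for each $A\in\mathcal A$ take an interval partition all of whose intervals meet $h_\xi[A]$, and let $(J_i)_{i\in\omega}$ dominate all these partitions. Then each $h_\xi[A]$ meets all but finitely many $J_i$. As $I$ ranges over an almost disjoint family of size $\cc$, the sets $B_I=\bigcup_{i\in I}J_i$ are almost disjoint, so each member of $V_\xi$ contains at most one of them. Choose $I$ such that $B_I$ belongs to no member of $V_\xi$, and put $A_\xi=h_\xi^{-1}[B_I]$. For $A\in\mathcal A$ the set $h_\xi[A]\cap B_I$ is infinite, hence so is $A\cap A_\xi$.

Any $p\in\omega^*$ containing all the sets $A_\xi$ is as required.
\end{proof}

\subsection*{The construction}
Let $T=[\cc]^{<\omega}$. Let $\mathcal B$ be the family of all $C\subset T$ such that for every $t\in T$ the equivalence
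$$t\cup\{\alpha\}\in C\iff t\in C$$
holds for all sufficiently large $\alpha<\cc$. Since $\operatorname{cf}\cc>\omega$, the family $\mathcal B$ is a $\sigma$-algebra of subsets of $T$. Let $K$ be its Stone space, and write $[C]$ for the clopen subset of $K$ corresponding to $C\in\mathcal B$.

There are $\cc$ sequences in $T$, and the union of each of them is bounded in $\cc$. We can therefore fix sequences $(t^\alpha_j)_{j\in\omega}$ in $T$, for $\alpha<\cc$, such that $t^\alpha_j\subset\alpha$ and every sequence in $T$ occurs for cofinally many $\alpha$. Put $s^\alpha_j=t^\alpha_j\cup\{\alpha\}$. Our space is $X=\{x_\alpha:\alpha<\cc\}\subset K$, where
$$x_\alpha=\big\{C\in\mathcal B:\{j\in\omega:s^\alpha_j\in C\}\in p_\alpha\big\}$$
and the ultrafilters $p_\alpha\in\omega^*$ are chosen below.

For $0<\delta<\cc$ define $\rho_\delta\colon T\to\delta$ by
$$\rho_\delta(t)=\max\big((t\cap\delta)\cup\{0\}\big).$$
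Adding an ordinal $\alpha\ge\delta$ to $t$ does not change $\rho_\delta(t)$, so the preimage under $\rho_\delta$ of any set belongs to $\mathcal B$. For $\alpha<\delta$ we have $\rho_\delta(s^\alpha_j)=\alpha$ for all $j$, and hence $x_\alpha\in[\rho_\delta^{-1}(\alpha)]$. In particular, the points $x_\alpha$ are pairwise distinct.

Let $\Lambda$ be the set of ordinals below $\cc$ of cofinality $\omega$. For $\delta\in\Lambda$ fix a non-decreasing unbounded map $\pi_\delta\colon\delta\to\omega$, and define a continuous map $g_\delta\colon K\to\beta\omega$ by
$$g_\delta(x)=\{S\subset\omega:(\pi_\delta\circ\rho_\delta)^{-1}[S]\in x\}.$$
Then
\begin{equation}\label{below}
g_\delta(x_\alpha)=\pi_\delta(\alpha)\in\omega\qquad\text{for }\alpha<\delta.
\end{equation}
For arbitrary $\alpha$ we have $g_\delta(x_\alpha)=h_{\alpha,\delta}(p_\alpha)$, where $h_{\alpha,\delta}(j)=\pi_\delta(\rho_\delta(s^\alpha_j))$.

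Let $\Gamma_\alpha$ be the set of those $\delta\in\Lambda$ for which $\delta\cap\bigcup_js^\alpha_j$ is cofinal in $\delta$. A countable set of ordinals has countable closure, so $\Gamma_\alpha$ is countable. If $\delta\in\Lambda\setminus\Gamma_\alpha$, then $h_{\alpha,\delta}$ is bounded, and so $g_\delta(x_\alpha)\in\omega$ whatever $p_\alpha$ is.

We now choose the ultrafilters $p_\alpha$ by recursion, using the functions $f_\xi$ of Lemma \ref{scale}. At step $\alpha$, the set
$$V_\alpha=\omega^*\cap\{f_\xi(g_\delta(x_\beta)):\ \xi<\bb,\ \beta<\alpha,\ \delta\in\Gamma_\beta\}$$
may have size $\cc$ if $\bb=\cc$, but for each fixed $\xi<\bb$ its part
$$V_{\alpha,\xi}=\omega^*\cap\{f_\xi(g_\delta(x_\beta)):\ \beta<\alpha,\ \delta\in\Gamma_\beta\}$$
has size less than $\cc$. There are at most $\bb$ pairs $(\xi,\delta)\in\bb\times\Gamma_\alpha$. By Lemma \ref{avoid} we can choose $p_\alpha\in\omega^*$ so that $(f_\xi\circ h_{\alpha,\delta})(p_\alpha)\notin V_{\alpha,\xi}$ for all of these pairs. This completes the construction, and it guarantees that
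\begin{equation}\label{sep}
\text{if }x,y\in X\text{ are distinct and }f_\xi(g_\delta(x))=f_\xi(g_{\delta'}(y)),\text{ then this point lies in }\omega,
\end{equation}
for all $\xi<\bb$ and $\delta,\delta'\in\Lambda$. Indeed, let $x=x_\alpha$ and $y=x_\beta$, where by symmetry $\beta<\alpha$. If the common value were in $\omega^*$, then we would have $\delta\in\Gamma_\alpha$ and $\delta'\in\Gamma_\beta$, contrary to the choice of $p_\alpha$.

\begin{lemma}\label{psc}
The space $X$ is pseudocompact.
\end{lemma}

\begin{proof}
Let $(C_j)_{j\in\omega}$ be a sequence of non-empty members of $\mathcal B$, and pick $t_j\in C_j$. For all sufficiently large $\alpha<\cc$ we have $t_j\cup\{\alpha\}\in C_j$ for every $j$. Hence there is $\alpha$ such that
\begin{equation}\label{hit}
s^\alpha_j\in C_j\quad\text{for all }j\in\omega.
\end{equation}
Applied to constant sequences, this shows that $X$ is dense in $K$.

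Suppose that a continuous function $f$ on $X$ is unbounded. Choose non-empty sets $C_j\in\mathcal B$ with $|f|>j$ on $X\cap[C_j]$, and take $\alpha$ as in \eqref{hit}. There is $C\in x_\alpha$ such that $f$ is bounded on $X\cap[C]$. For infinitely many $j$ we have $s^\alpha_j\in C\cap C_j$, and then $X\cap[C]\cap[C_j]\ne\emptyset$ by density. This is a contradiction.
\end{proof}

\begin{lemma}\label{star}
The subspace $X$ of $K$ has property $(*)$.
\end{lemma}

\begin{proof}
Let $(\lambda_k)$ and $\eps$ be as in $(*)$. Through the bijection $\alpha\mapsto x_\alpha$ we also view each $\lambda_k$ as a measure on the ordinal $\cc$. Let $L$ be the closure of $\bigcup_k\supp\lambda_k$ in the \emph{order} topology of $\cc$. It is a countable compact space, hence metrizable. Passing to a subsequence, we may assume that $(\lambda_k)$ converges weak$^*$ to a finite non-negative Borel measure $\lambda$ on $L$.

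As $L$ is countable, there is a finite set $\Theta$ of atoms of $\lambda$ with $\lambda(L\setminus\Theta)<\eps$. No $\delta\in\Theta$ is isolated in $L$, for otherwise $\lambda(\{\delta\})=\lim_k\lambda_k(\{\delta\})=0$. Thus $\Theta\subset\Lambda$.

For $m\in\omega$ put
$$N_m=\{\alpha\in L:\ \alpha<\delta\text{ and }\pi_\delta(\alpha)\ge m\text{ for some }\delta\in\Theta\}.$$
The set $N_m\cup\Theta$ is a neighborhood of $\Theta$ in $L$, and $\lambda_k(\Theta)\to0$. By weak$^*$ convergence,
$$\limsup_k\lambda_k(L\setminus N_m)\le\lambda(L\setminus\Theta)<\eps.$$
Choose $k_0<k_1<\dots$ with $\lambda_{k_m}(L\setminus N_m)<\eps$, and consider the finite sets
$$F_m=\{m\}\cup\{\pi_\delta(\alpha):\ \delta\in\Theta,\ \alpha\in\delta\cap\supp\lambda_{k_m},\ \pi_\delta(\alpha)\ge m\}.$$
We have $\min F_m=m$. By Lemma \ref{scale} there are $\xi<\bb$ and an infinite $M\subset\omega$ such that, for each $m\in M$, the function $f_\xi$ is constant on $F_m$ with value $n_m=f_\xi(m)$. Shrinking $M$, we may assume that the numbers $n_m$, $m\in M$, are distinct.

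Write $\varphi_\delta=f_\xi\circ g_\delta\colon K\to\beta\omega$. Put $I=\{k_m:m\in M\}$ and
$$W_{k_m}=\bigcup_{\delta\in\Theta}\varphi_\delta^{-1}(n_m),\qquad m\in M.$$
These sets are clopen. By \eqref{below}, we have $x_\alpha\in W_{k_m}$ whenever $\alpha\in N_m\cap\supp\lambda_{k_m}$. This gives (a).

To prove (b), let $x,y\in X$ be distinct. By \eqref{sep}, for each pair $(\delta,\delta')\in\Theta^2$ the ultrafilters $\varphi_\delta(x)$ and $\varphi_{\delta'}(y)$ are either distinct or principal. So there are $S_{\delta,\delta'}\in\varphi_\delta(x)$ and $S'_{\delta,\delta'}\in\varphi_{\delta'}(y)$ with finite intersection. The sets
$$U=\bigcap_{\delta,\delta'\in\Theta}\{z\in K:S_{\delta,\delta'}\in\varphi_\delta(z)\},\qquad
V=\bigcap_{\delta,\delta'\in\Theta}\{z\in K:S'_{\delta,\delta'}\in\varphi_{\delta'}(z)\}$$
are neighborhoods of $x$ and $y$. If $W_{k_m}$ meets both of them, then $n_m\in S_{\delta,\delta'}\cap S'_{\delta,\delta'}$ for some $\delta,\delta'\in\Theta$. This happens for only finitely many $m$.
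\end{proof}

\begin{proof}[{\normalfont\textbf{Proof of Theorem \ref{main}}}]
The space $X$ has cardinality $\cc$ and is pseudocompact by Lemma \ref{psc}. By Lemma \ref{star} and Proposition \ref{crit}, no finite power of $X$ admits a \bjns. The remaining assertions follow from Theorem \ref{char}.
\end{proof}

\begin{remark}
The maps $\rho_\delta$ show that each set $\{x_\alpha:\alpha<\delta\}$, $\delta<\cc$, is closed and discrete in $X$. Thus every countable subset of $X$ is closed and discrete, and Theorem \ref{cc} requires a different construction.
\end{remark}

\section{A countably compact space: proof of Theorem \ref{cc}}\label{s:cc}

We add cluster points to $\omega$ one at a time, in the tradition of Nov\'ak's example \cite{No}, while keeping a growing list of maps injective on prescribed sets. Call a set $\{p\in\omega^*:h(p)=v\}$, where $h\in\omega^\omega$ and $v\in\omega^*$, a \emph{fiber}. For a sequence $(z_j)$ in $\beta\omega$ and $p\in\omega^*$, let $\lim_pz_j$ denote its limit along $p$.

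\begin{lemma}\label{fiber}
Let $v\in\omega^*$, and let $(z_j)_{j\in\omega}$ be a sequence in $\beta\omega$ with $z_j\ne v$ for all but finitely many $j$. Then the set $\{p\in\omega^*:\lim_pz_j=v\}$ is contained in a fiber.
\end{lemma}

\begin{proof}
Changing finitely many terms, we may assume that $z_j\neq v$ for all $j$. Choose sets $B_0\supset B_1\supset\dots$ in $v$ with $B_j\notin z_j$ and $j\notin B_j$. Define $e\in\omega^\omega$ by $e(m)=\min\{j:m\notin B_j\}$.

Since $e>j$ on $B_j$, we have $e(v)\in\omega^*$. Since $e\le j$ on $\omega\setminus B_j\in z_j$, the ultrafilter $e(z_j)$ is principal; call it $h(j)\in\omega$. If $\lim_pz_j=v$, then $h(p)=\lim_pe(z_j)=e(v)$.
\end{proof}

\begin{proposition}\label{inj}
Assume $(\ddagger)$. There is a countably compact space $X$ with $\omega\subset X\subset\beta\omega$ such that for every $f\in\omega^\omega$ there is an infinite $J\subset\omega$ for which $f$ is injective on $\{x\in X:f(x)\in J^*\}$.
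\end{proposition}

\begin{proof}
Enumerate $\omega^\omega$ as $\{f_\alpha:\omega\le\alpha<\cc\}$. Fix maps $\sigma_\alpha\colon\omega\to\alpha$, for $\omega\le\alpha<\cc$, such that every map $\omega\to\cc$ occurs among them. Put $x_n=n$ for $n<\omega$. For $\omega\le\alpha<\cc$ we choose an infinite set $J_\alpha\subset\omega$ and a point $x_\alpha\in\beta\omega$. Writing $X_\alpha=\{x_\beta:\beta<\alpha\}$, we require that
\begin{enumerate}[(i)]
\item $x_\alpha$ is a cluster point of the sequence $(x_{\sigma_\alpha(j)})_{j\in\omega}$;
\item $f_\gamma$ is injective on $\{x\in X_{\alpha+1}:f_\gamma(x)\in J_\gamma^*\}$ whenever $\omega\le\gamma\le\alpha$.
\end{enumerate}

Suppose that this has been done below $\alpha$. Since $|X_\alpha|<\cc$, an almost disjoint family of size $\cc$ has a member $J_\alpha$ with $f_\alpha[X_\alpha]\cap J_\alpha^*=\emptyset$. Then (ii) holds with $X_\alpha$ in place of $X_{\alpha+1}$. Put $s_j=x_{\sigma_\alpha(j)}$. If some point occurs infinitely often in the sequence $(s_j)$, let $x_\alpha$ be that point.

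Otherwise, consider any $\gamma\in[\omega,\alpha]$ and $y\in X_\alpha$ with $f_\gamma(y)\in J_\gamma^*$. We have $f_\gamma(s_j)\ne f_\gamma(y)$ whenever $s_j\ne y$, and so for all but finitely many $j$. By Lemma \ref{fiber}, the set
$$\{p\in\omega^*:\ \textstyle\lim_pf_\gamma(s_j)=f_\gamma(y)\}$$
is contained in a fiber. There are fewer than $\cc$ such pairs $(\gamma,y)$, so by $(\ddagger)$ some $p\in\omega^*$ lies outside all these sets. Put $x_\alpha=\lim_ps_j$. Then (i) holds. For each of the pairs $(\gamma,y)$ we have $f_\gamma(x_\alpha)=\lim_pf_\gamma(s_j)\neq f_\gamma(y)$, so (ii) holds as well.

The space $X=\{x_\alpha:\alpha<\cc\}$ is countably compact by (i), and it has the other required property by (ii).
\end{proof}

\begin{proof}[{\normalfont\textbf{Proof of Theorem \ref{cc}}}]
Let $X$ be given by Proposition \ref{inj}. By Proposition \ref{crit}, it suffices to check that $X$ has property $(*)$ in $K=\beta\omega$.

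Let $(\lambda_k)$ and $\eps$ be as in $(*)$. Lemma \ref{hump}.(2) gives $k_0<k_1<\dots$ and pairwise disjoint sets $A_m\subset\omega$ with $\lambda_{k_m}(\beta\omega\setminus\overline{A_m})<\eps$. Take $f\in\omega^\omega$ equal to $m$ on $A_m$ for every $m$, and let $J$ be the set that Proposition \ref{inj} provides for $f$. Put $I=\{k_m:m\in J\}$ and $W_{k_m}=\overline{A_m}$. Then (a) holds.

If $x,y\in X$ are distinct, then $f(x)$ and $f(y)$ are not the same element of $J^*$. Hence there are $S\in f(x)$ and $S'\in f(y)$ such that $S\cap S'\cap J$ is finite. If $\overline{A_m}$ meets both of the neighborhoods $\overline{f^{-1}[S]}$ of $x$ and $\overline{f^{-1}[S']}$ of $y$, then $m\in S\cap S'$. This proves (b).
\end{proof}

It remains to say when $(\ddagger)$ holds. The principle $(\dagger)$ of \cite{KMSZ} asserts that weak $P$-points $u_A\in A^*$, $A\in[\omega]^\omega$, can be chosen with the following property. For all $h_1,h_2\in\omega^\omega$ there is $\mathcal A\subset[\omega]^\omega$ with $|\mathcal A|<\cc$ such that $A\in\mathcal A$ whenever $h_1(u_A)=h_2(u_B)\in\omega^*$ for some $B\ne A$.

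\begin{proposition}\label{suff}
Each of the following conditions implies $(\ddagger)$:
\begin{enumerate}
\item $\cc\le\uu^+$;
\item there are $\cc$ ultrafilters in $\omega^*$, no two of which have a common Rudin--Keisler predecessor in $\omega^*$;
\item $\cc$ is regular and $(\dagger)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa<\cc$, and let $h_\xi\in\omega^\omega$ and $v_\xi\in\omega^*$ for $\xi<\kappa$. We need $p\in\omega^*$ with $h_\xi(p)\ne v_\xi$ for all $\xi$.

(1) We use a simplified form of the recursion in \cite[Sublemma 5.10]{KMSZ}. At step $\xi<\kappa$, let $\mathcal F$ be the proper filter generated by the cofinite sets and the sets chosen earlier. As $\kappa\le\uu$, it has a base of size less than $\uu$. The same is then true of the filter $\{S:h_\xi^{-1}[S]\in\mathcal F\}$, which therefore differs from $v_\xi$. Since $v_\xi$ is maximal, there is $S\in v_\xi$ with $h_\xi^{-1}[S]\notin\mathcal F$. Choose the set $\omega\setminus h_\xi^{-1}[S]$ at this step. Any ultrafilter extending the final filter is as required.

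(2) Each fiber contains at most one of the given ultrafilters.

(3) Applying $(\dagger)$ to the pair $(h_\xi,h_\xi)$, we see that the set $\{A:h_\xi(u_A)=v_\xi\}$ has size less than $\cc$. By the regularity of $\cc$, these $\kappa$ sets do not cover $[\omega]^\omega$.
\end{proof}

\section{The Banach space $C_b(X\times Y)$: proof of Theorem \ref{banach}}\label{s:banach}

The proof of Theorem \ref{old}.(1) relies on Glicksberg's theorem to extend functions continuously over $\beta X\times\beta Y$. Such extensions need not exist if $X\times Y$ is not pseudocompact. We use the following theorem of Reznichenko instead.

\begin{theorem}[\cite{Re}]\label{rez}
If $X$ and $Y$ are pseudocompact, then every continuous function $f\colon X\times Y\to\mathbb R$ extends to a separately continuous function $\hat f\colon\beta X\times\beta Y\to\mathbb R$.
\end{theorem}

We also need three classical facts about a compact space $K$.
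\begin{enumerate}[(A)]
\item A norm-bounded subset of $C(K)$ that is compact in the pointwise topology is weakly compact \cite{Gr}.
\item The space $C(K)$ has the Dunford--Pettis property. Hence every weakly null sequence in $C(K)^*$ converges to $0$ uniformly on each weakly compact subset of $C(K)$; see \cite[Section 5.4]{AK}.
\item If $K$ is not scattered, then it carries a non-atomic Radon probability measure. If $K$ is infinite and scattered, then it contains a non-trivial convergent sequence, and so $C(K)$ contains a complemented copy of $c_0$; see \cite{Se}.
\end{enumerate}

The operators below are of the same form as those of Cembranos and Freniche. We use a weakly null sequence of functionals in place of a weak$^*$ null one, so that weak compactness can do the work of norm compactness.

\begin{proof}[{\normalfont\textbf{Proof of Theorem \ref{banach}}}]
The space $C(\beta X)=C_b(X)$ is isometric to a complemented subspace of $C_b(X\times Y)$. So if $\beta X$ is scattered, we are done by (C).

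Otherwise, let $\lambda$ be a non-atomic Radon probability measure on $\beta X$. Let $(r_n)$ be an orthonormal sequence of $\{-1,1\}$-valued functions in $L_2(\lambda)$. It is weakly null in $L_2(\lambda)$, and hence in $L_1(\lambda)$. Thus the measures $\lambda_n=r_n\lambda$ form a weakly null sequence of norm-one elements of $C(\beta X)^*$. Pick $g_n\in C(\beta X)$ with $\|g_n\|\le2$ and $\lambda_n(g_n)=1$.

Since $Y$ is infinite, there are points $y_n\in Y$ and continuous functions $e_n\colon Y\to[0,1]$ with $e_n(y_n)=1$ and $e_ne_m=0$ for $n\ne m$. Define a bounded operator $S\colon c_0\to C_b(X\times Y)$ by the uniformly convergent series
$$S(a)(x,y)=\sum_na_ng_n(x)e_n(y).$$

For $f\in C_b(X\times Y)$, let $\hat f$ be given by Theorem \ref{rez}, and put
$$Q(f)=\big(\lambda_n(\hat f(\cdot,y_n))\big)_{n\in\omega}.$$
The function $\hat f(\cdot,y_n)$ is the continuous extension of $f(\cdot,y_n)$ over $\beta X$. So $Q$ is a linear operator into $\ell_\infty$ of norm at most $1$.

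By separate continuity, $|\hat f|\le\|f\|$, and the map $y\mapsto\hat f(\cdot,y)$ is continuous from $\beta Y$ into $C_p(\beta X)$. Its range is weakly compact in $C(\beta X)$ by (A). Now (B) shows that $Q(f)\in c_0$.

Finally, $Q(S(a))_n=a_n\lambda_n(g_n)=a_n$ for all $a\in c_0$ and $n\in\omega$. Hence $S$ is an isomorphic embedding, and $SQ$ is a bounded projection of $C_b(X\times Y)$ onto $S[c_0]$.
\end{proof}

\end{document}
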